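# Near-optimal local routing in light plane spanners of bounded degree

Claude

*Autonomous unpublished manuscript*

## Abstract

Ashvinkumar, Gudmundsson, Levcopoulos, Nilsson and van Renssen constructed light plane spanners of bounded degree that support local routing. Their degree bound is at least 25, and their bound on the routing ratio exceeds 9.26.

We show that every plane spanner $G$ can be converted into a plane graph of degree $O(1/\varepsilon)$ and weight $O(1/\varepsilon)\cdot\mathrm{mst}(G)$ on which local routing comes within a factor $1+\varepsilon$ of the shortest paths of $G$. Both bounds are tight. The sender needs only the coordinates of the destination. One routing scheme has constant-size headers and is built in $O(n\log n)$ time. A second has tables of only $O(\log\log n)$ bits.

Consequently, the best routing ratio of light plane networks of bounded degree equals, up to $\varepsilon$, the best stretch of unrestricted plane graphs. In particular we obtain routing ratio $1.5949+\varepsilon$. We also obtain a constant routing ratio with degree 4.

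## 1. Introduction

### Model

Let $V$ be a set of $n$ points in the plane. Graphs on $V$ have straight edges weighted by Euclidean length, and $d_G$ denotes distance in $G$. A graph is *plane* if its edges meet only at common endpoints. It is a *$t$-spanner* if $d_G(u,v)\le t|uv|$ for all $u,v\in V$.

Write $\mathrm{mst}(G)$ for the weight of a minimum spanning tree of $G$, and $\mathrm{mst}(V)$ for that of the complete graph. The *lightness* of a graph is its weight divided by $\mathrm{mst}(V)$. Replacing tree edges by shortest paths shows that

$$d_H\le c\,d_G\quad\Longrightarrow\quad \mathrm{mst}(H)\le c\cdot\mathrm{mst}(G).\tag{1}$$

We use the deterministic 1-local routing model of [1]:

- A vertex knows its own coordinates, those of its neighbours, and a precomputed *table*.
- A message carries the coordinates of its destination and a rewritable *header*, initially empty.
- Each forwarding decision depends only on this information.

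The *routing ratio* is the maximum, over sources $s$ and destinations $z$, of the route length divided by $|sz|$. In [1], tables and headers have $O(1)$ words, where a word holds a coordinate or $O(\log n)$ bits. All our schemes respect these limits. Running times refer to a real RAM that can round to an integer or to a power of two in constant time.

### Previous results

For $0<\theta<\pi/2$, put $c_\theta=\max\{\pi/2,\ 1+\pi\sin(\theta/2)\}$. For $r>0$, the main theorem of [1] constructs in $O(n\log n)$ time a plane graph with degree at most $5\lceil 2\pi/\theta\rceil$, lightness at most $1.998\,c_\theta(2r+1)$, stretch at most $1.998\,c_\theta(1+1/r)$, and routing ratio at most $5.90\,c_\theta(1+1/r)$. I know of no published improvement of this combination in this model. The best related results are as follows.

**Routing without degree or weight bounds.** Without tables, ratio 3.56 is achievable on the Delaunay triangulation [3]. Ratio $5/\sqrt3\approx2.887$ is achievable on the half-$\Theta_6$-graph [4].

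**Plane spanners without routing.** Let $\rho$ be the worst-case stretch of Delaunay triangulations. Xia [17] proved $\rho\le1.998$, and a recent computer-assisted preprint of Mo, Cheng and Ding [14] proves $\rho\le1.5949$. Some point sets force stretch at least 1.44116 on every plane graph [9].

For $k\ge14$, Kanj and Perković [11] construct a plane spanner with degree at most $k$ and stretch at most $\bigl(1+\frac{2\pi}{k\cos(\pi/k)}\bigr)\rho$ that contains a Euclidean minimum spanning tree. Kanj, Perković and Türkoğlu [12] construct a plane 20-spanner of degree 4, the smallest degree known. Both constructions take $O(n\log n)$ time. Such degree reductions rely on special properties of the starting triangulation, such as the Delaunay or diamond property [5].

**Routing with assigned labels.** Chang, Conroy, Le, Solomon and Than [7] route with stretch $1+\varepsilon$ in any graph of bounded doubling dimension. Their labels, tables and headers each have $O(\log n)$ bits, and the sender must know the label assigned to the destination. Combined with [11] and Fact 8 below, this gives ratio $\rho+\varepsilon$ in the labelled model. One could avoid giving the sender a label by storing at each vertex the labels of its $\Theta$-graph neighbours, but tables and headers would both remain logarithmic.

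### New results

**Theorem 1.** Fix $t\ge1$ and $0<\varepsilon\le1$. For every plane $t$-spanner $G$ on $V$ there is a plane graph $H$ on $V$ with maximum degree $O(1/\varepsilon)$ and weight $O(1/\varepsilon)\cdot\mathrm{mst}(G)$. It has two routing schemes, each of which routes from any $s$ to any $z$ along a walk of length at most $(1+\varepsilon)\,d_G(s,z)$:

- **(A)** Tables have $O(\log n)$ bits and headers have $O(1)$ bits. The graph and the tables can be computed from $G$ in $O(n\log n)$ time.
- **(B)** Tables have $O(\log\log n)$ bits and headers have $O(\log n)$ bits.

The constants in (A) and (B) depend on $t$ and $\varepsilon$. The constants in the degree and weight bounds are absolute, and both bounds have the optimal order in $\varepsilon$.

The proof has two new ingredients. The first is a degree reduction that needs no assumption on the geometry of the plane graph.

**Theorem 2.** Fix an integer $k\ge4$. From any connected plane graph $G$ on $V$ one can compute, in $O(n\log n)$ time, a plane graph $G'$ on $V$ with maximum degree at most $4k+30$ and $d_{G'}\le(1+44/k)\,d_G$.

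The second is routing by coordinates on an arbitrary spanner of bounded degree. Compared with [7] on these graphs, it needs no labels, and it either makes the header constant or makes the tables exponentially smaller.

**Theorem 3.** Fix $T$, $\Delta$ and $0<\varepsilon\le1$. Every $T$-spanner $H$ of maximum degree at most $\Delta$ has routing schemes with the table and header sizes in (A) and in (B), whose routes have length at most $(1+\varepsilon)\,d_H(s,z)$. If $H$ is plane, scheme (A) can be constructed in $O(n\log n)$ time.

**Corollary 4.** For fixed $r>0$ and $0<\varepsilon\le1$, every point set has plane networks with the bounds in rows (i)–(iii). Each supports both schemes and can be built, with scheme (A), in $O(n\log n)$ time.

| | Degree | Lightness | Routing ratio |
|---|---|---|---|
| [1] | $5\lceil2\pi/\theta\rceil\ge25$ | $1.998\,c_\theta(2r+1)$ | $5.90\,c_\theta(1+1/r)>9.26\,(1+1/r)$ |
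| (i) | $14$ | $2r+1$ | $2.33\,(1+1/r)$ |
| (ii) | $4$ | $20(2r+1)$ | $(20+\varepsilon)(1+1/r)$ |
| (iii) | $O(1/\varepsilon)$ | $O(1/\varepsilon)$ | $1.5949+\varepsilon$ |

For every $\theta$ and $r$, row (i) improves the degree, lightness, stretch and routing ratio of [1] simultaneously. Only the numbers 2.33 and 1.5949 depend on the preprint [14]. With Xia's bound they become 2.92 and 1.998.

## 2. Reducing the degree of a plane graph

We orient the edges with bounded out-degree and replace each narrow bundle of incoming edges by a structure of bounded degree. For non-plane spanners this plan goes back to Arya et al. [2]. The next lemma carries it out without crossings. Its proof uses the heavy-child idea of [15].

**Lemma 5.** Let $y_1,\dots,y_m$, with $m\ge2$, be in strict angular order around $v$, inside a cone with apex $v$ and angle $2\pi/k$, where $k\ge4$. Let $P$ be the simple polygon $vy_1\cdots y_m$. In $O(m)$ time one can find a set $D$ of pairwise non-crossing sides and diagonals of $P$ such that:

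1. $v$ has degree at most 2 in $D$, and each $y_i$ has degree at most 5;
2. for each $i$, $D$ contains a path from $v$ to $y_i$ of length at most $(1+44/k)|vy_i|$.

*Proof.* Put $v$ at the origin, with the axis of the cone pointing up. Write $y_i=(a_ih_i,h_i)$. Then $h_i>0$ and

$$-w\le a_1<\dots<a_m\le w,\qquad w=\tan(\pi/k)\le4/k.$$

Set $y_0=v$, $h_0=0$ and $a_0=a_1$.

*Admissible segments.* Call a pair $i<j$ *admissible* if $h_l\ge h_i$ and $h_l>h_j$ for all $i<l<j$.

For such a pair, $y_iy_j$ is a side or diagonal of $P$. This is clear if $i=0$ or $j=i+1$. Otherwise, each interior point of $y_iy_j$ has height less than $h_l$ for every $i<l<j$. So the segment crosses each intermediate spoke $vy_l$ at an interior point of that spoke, and hence runs through the interior of $P$.

Two admissible pairs cannot interleave. Indeed, if $i<i'<j<j'$, then $(i,j)$ gives $h_{i'}>h_j$, while $(i',j')$ gives $h_j\ge h_{i'}$. Thus admissible segments do not cross.

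*A tree on the indices.* Let the parent of $j\ge1$ be the largest $i<j$ with $h_i\le h_j$. Let $e(j)$ be the largest index such that $h_l\ge h_j$ for all $j\le l\le e(j)$.

The subtree of $j$ is the interval $[j,e(j)]$. To see this, note that every $l\in(j,e(j)]$ has its parent in $[j,l)$. Conversely, suppose some $l>e(j)$ had its parent in $[j,e(j)]$. Then $h_l\ge h_j>h_{e(j)+1}$, so $l>e(j)+1$, and $e(j)+1$ would be a larger candidate for the parent of $l$.

It follows that the children $c_1<\dots<c_p$ of $j$ satisfy $c_{q+1}=e(c_q)+1$ and

$$h_{c_1}>\dots>h_{c_p}\ge h_j .$$

Each pair $(j,c_q)$ is admissible by the definition of a parent. Each pair $(c_q,c_{q+1})$ is admissible by the definition of $e(c_q)$.

Define the *width* $W(j)=a_{e(j)}-a_j$, and call one child of largest width *heavy*. The widths of the children sum to at most $W(j)$, so every other child has width at most $W(j)/2$.

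*The set $D$.* For each $j$ with children, join $y_j$ to its heavy child and to its last child, and join consecutive children to each other. All these segments are admissible. A vertex is joined to at most two children, two siblings and its parent, which proves (1). The parents can be found in linear time with a stack, and then so can $D$.

*Paths.* The *variation* of a path is the sum of $|a_l-a_{l'}|$ over its edges $y_ly_{l'}$. We claim that if $i$ is in the subtree of $j$, then $D$ has a path from $y_j$ to $y_i$ with non-decreasing heights and variation at most

$$a_i-a_j+4W(j).$$

We use induction from the leaves. The case $i=j$ is trivial. Otherwise let $c$ be the child of $j$ whose subtree contains $i$.

If $c$ is heavy, take the edge $y_jy_c$ and continue by induction, using $W(c)\le W(j)$.

If $c$ is not heavy, go to the last child $c_p$ and then through the siblings back to $c$. Heights do not decrease along this part, and its variation is

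$$(a_{c_p}-a_j)+(a_{c_p}-a_c)\le a_c-a_j+2W(j).$$

By induction, the rest has variation at most $a_i-a_c+4W(c)\le a_i-a_c+2W(j)$. This proves the claim.

For $j=0$ we get a path from $v$ to $y_i$ with variation at most $5W(0)\le10w$. A step from $(ah,h)$ to $(a'h',h')$ on this path is the vector $(h'-h)(a',1)+h(a'-a,0)$. Its length is at most $(1+w)(h'-h)+h_i|a'-a|$. Summing over the steps gives length at most $(1+11w)h_i\le(1+44/k)|vy_i|$. ∎

**Proof of Theorem 2.** If $V$ is collinear, then $G$ is a path and we take $G'=G$. Otherwise extend $G$ to a triangulation of $V$ in $O(n\log n)$ time. This does not increase distances. Orient the triangulation with out-degree at most 3, which is possible in linear time for every planar graph [8].

Around each vertex $v$, divide the plane into $k$ equal half-open cones. Within each cone, list the edges at $v$ in angular order. A *run* is a maximal sequence of consecutive edges in such a list that all point into $v$. There are at most $k+3$ runs at $v$.

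Two consecutive edges of a run bound a triangular face, since the outer face has angle at least $\pi$ at each of its vertices. So a run $y_1v,\dots,y_mv$ with $m\ge2$ defines a polygon $vy_1\cdots y_m$ that is a union of faces. Call it a *fan* with apex $v$. A triangle has at most one corner into which both incident sides point. Hence distinct fans have disjoint interiors.

In every fan, delete the inner spokes $y_2v,\dots,y_{m-1}v$ and then insert the set $D$ from Lemma 5. Only the interiors of fans change, and no side of a fan is deleted. The resulting graph $G'$ is therefore plane and contains every set $D$. Each deleted edge has a replacement path at most $1+44/k$ times as long, which gives the distance bound.

It remains to count the edges at a vertex $x$:

- At most 3 outgoing and $2(k+3)$ incoming edges escape deletion.
- The fans with apex $x$ add at most $2(k+3)$ edges.
- The vertex $x$ is a non-apex vertex of at most three fans, one per outgoing edge. These add at most 15 edges.

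The total is at most $4k+30$. ∎

## 3. Routing on a spanner of bounded degree

This section proves Theorem 3. Approaching the destination scale by scale is standard in routing for doubling metrics (see, for example, [6]), as is contracting edges that are negligible at the current scale. Here the coordinates let a vertex work out what each bit of its table refers to, so no vertex names are stored.

Round $T$ up to an integer, write $d=d_H$, and put

$$\eta=1/\lceil60T/\varepsilon\rceil .$$

A *scale* is a number $\ell=2^i$ with $i\in\mathbb Z$. Its *grid* is $\Gamma_\ell=(\eta\ell\,\mathbb Z)^2$.

### 3.1 Phases and tours

Both schemes route to $z$ in phases. A phase starting at $s\ne z$ uses the scale $\ell$ with $\ell/2<|sz|\le\ell$. It also uses the point $g\in\Gamma_\ell$ nearest to $z$, with ties broken by a fixed rule, so $|zg|\le\eta\ell$.

The phase ends as soon as the message reaches a vertex within Euclidean distance $4\eta\ell$ of $z$. Unless that vertex is $z$, a new phase starts there. For each scheme we will show:

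$$\text{the phase ends after a walk of length at most } d(s,z)+20T\eta\ell.\tag{2}$$

**Lemma 6.** Property (2) implies that the whole route has length at most $(1+\varepsilon)\,d(s,z)$.

*Proof.* Let $D_j$ be the Euclidean distance to $z$ at the start of phase $j$, so that $D_0=|sz|$. The scale of phase $j$ is less than $2D_j$, so $D_{j+1}<8\eta D_j$. Since $V$ is finite, the message reaches $z$. Also $\sum_{j\ge1}D_j\le10\eta D_0$.

Phase 0 has length at most $d(s,z)+40T\eta D_0$. Phase $j\ge1$ has length at most $(1+40\eta)TD_j\le2TD_j$. The total is at most $d(s,z)+60T\eta D_0\le(1+\varepsilon)\,d(s,z)$. ∎

*Remembering the scale.* A forwarding vertex knows the coordinates of the next vertex, and it clears the header if the phase ends there. At every other vertex $v$ of the phase, (2) gives $4\eta\ell<|vz|\le3T\ell$. So $\ell$ is determined by $|vz|$ and the residue of $\log_2\ell$ modulo $\lceil\log_2(T/\eta)\rceil+1$. The header stores only this residue. The point $g$ is recomputed from $\ell$ and $z$.

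*Clusters.* Fix a minimum spanning tree $F$ of $H$. For $\lambda>0$, a *$\lambda$-cluster* is a connected component of the graph on $V$ formed by the edges of $H$ of length at most $\lambda$. By Kruskal's algorithm, the edges of $F$ of length at most $\lambda$ form a spanning tree of each $\lambda$-cluster.

*Tours.* The *tour* of a cluster is the Euler tour of this tree, which traverses each edge once in each direction. To follow it, the message leaves a vertex by the tree edge that follows its arrival edge in a fixed cyclic order. It may start with any tree edge.

For each incident edge, a vertex stores whether the edge is in $F$, and the edge's position in the cyclic order at its other endpoint. The header carries the position of the arrival edge. Given $\lambda$, following a tour thus needs $O(\Delta\log\Delta)$ table bits and $O(\log\Delta)$ header bits.

*Tiny edges.* At scale $\ell$, call an edge *tiny* if its length is at most $\eta\ell/(2n)$. Traversing every tiny edge of $F$ twice costs less than $\eta\ell$.

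### 3.2 Scheme (A): constant-size headers

In this subsection, a cluster at scale $\ell$ is a component of the tiny edges. It has diameter less than $\eta\ell/2$. An edge is *active* at scale $\ell$ if it is not tiny and has length at most $2T\ell$. Each edge is active at $O(\log(nT/\eta))$ scales.

**Tables.** Consider a scale $\ell$ and a point $g\in\Gamma_\ell$ such that some endpoint of an active edge lies within $2\eta\ell$ of $g$. Choose one such endpoint $q$.

Form a multigraph $K(\ell,g)$ as follows. Its edges are the active edges with both endpoints within $3T\ell$ of $g$, and its nodes are the clusters of those endpoints. The cluster of $q$ is one of the nodes. In its component, compute a shortest-path tree rooted at that node.

For every non-root node $C$ of the tree, let $xy$ be the edge to its parent, with $x\in C$. *Mark* $xy$ at $x$ for $(\ell,g)$.

The vertex $x$ stores one bit for every triple consisting of an incident edge, a scale $\ell$ at which that edge is active, and a point of $\Gamma_\ell$ within $3T\ell$ of $x$. From $n$, $T$, $\eta$ and the coordinates it knows, $x$ can list these triples in a canonical order. So the triples themselves need not be stored, and the table has

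$$O\bigl(\Delta\,(T/\eta)^2\log(nT/\eta)\bigr)=O\bigl(\Delta T^4\varepsilon^{-2}\log(nT/\varepsilon)\bigr)$$

bits.

**Forwarding.** If the current vertex has an edge marked for $(\ell,g)$, take it. Otherwise follow the tour of the current cluster. The header holds only the scale residue and the position of the arrival edge, so its size is independent of $n$.

**Proof of (2).** Since $|sz|>\ell/2$, the vertices $s$ and $z$ lie in different clusters. A shortest $s$–$z$ path has length at most $T\ell$, so all its non-tiny edges are active. The last of them has an endpoint in the cluster of $z$, and hence within $2\eta\ell$ of $g$. Thus $q$ is defined, $|qz|\le3\eta\ell$, and

$$d(s,q)\le d(s,z)+3T\eta\ell\le2T\ell .$$

A shortest $s$–$q$ path therefore stays within $3T\ell$ of $g$, and its non-tiny edges are active. So the cluster of $s$ belongs to the shortest-path tree, at distance at most $d(s,q)$ from the root.

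In each non-root cluster, the message finds the unique marked edge within one tour and moves to the parent cluster. No cluster is visited twice, so the tours cost less than $\eta\ell$ in total. Every vertex of the root cluster is within $4\eta\ell$ of $z$. The phase therefore ends after length at most $d(s,q)+\eta\ell\le d(s,z)+4T\eta\ell$. ∎

**Construction time.** Suppose $H$ is plane. There are $O(n\log(nT/\eta))$ pairs of an edge and a scale at which it is active. Each pair occurs in $O((T/\eta)^2)$ graphs $K(\ell,g)$. These graphs are minors of $H$ and hence planar, so each shortest-path tree takes linear time [10]. It remains to assemble the graphs in time proportional to their total size, plus $O(n\log n)$.

1. Sort the edges by length and list the scales that have an active edge. Each edge is active on an interval of this list.
2. Sort $V$ once by each coordinate. Scanning these two orders gives, for every listed scale, the endpoints of its active edges sorted by each coordinate.
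3. At each scale, scan these endpoints to number consecutively the grid columns and rows within $3T\ell$ of some endpoint. Radix sorting by these numbers groups the pairs (edge, $g$) by $g$.
4. Process the scales in increasing order, maintaining a cluster name for every vertex. When two clusters merge, rename the smaller one. This takes $O(n\log n)$ time overall.

The total time is $O(T^4\varepsilon^{-2}\,n\log(nT/\varepsilon))$.

### 3.3 Scheme (B): tables of $O(\log\log n)$ bits

Where there are few short edges, tours are cheap, and marks are needed at only $O(\log\log n)$ scales. Where there are many short edges, we spread descriptions of complete routes over them, one bit per directed edge, and let the message collect the bits. In this subsection, constants may depend on $T$, $\Delta$ and $\varepsilon$.

We use the following result [7, Theorem 1.3]. A weighted graph whose shortest-path metric has bounded doubling dimension has $O(1)$ spanning trees such that each distance is preserved within a factor $1+\eta$ in one of them. The number of trees depends only on $\eta$ and the dimension. This applies to $H$, because $d$ is within a factor $T$ of the Euclidean metric.

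The next lemma uses a size-based encoding of tree paths, in the spirit of [16].

**Lemma 7.** With $O(\log\log n)$ table bits per vertex, every ordered pair $(u,q)$ of vertices has a *route code* of $O(\log n)$ bits. A message at $u$ that holds the code can reach $q$ along a path of length at most $(1+\eta)\,d(u,q)$, using $O(\log n)$ header bits.

*Proof.* Root each of the spanning trees. The *rank* of a vertex in a tree is $\lfloor\log_2(\text{size of its subtree})\rfloor$. For each tree, a vertex stores its parent edge, its child edges, its rank and the ranks of its children. At most one child has the same rank as its parent.

The code names a suitable tree and the number of steps up from $u$ to the lowest common ancestor of $u$ and $q$. It then describes the descent to $q$.

From a vertex of rank $a$, the descent follows the unique downward chain of rank-$a$ vertices, until it stops or moves to a child of some rank $b<a$. Fewer than $2^{a-b+1}$ children of rank $b$ hang from this chain, because their subtrees are disjoint. Encode $a-b$ in unary, followed by the index of the required child among them, in the order in which they are met. This takes $O(a-b)$ bits, and the message finds the child by counting as it descends.

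These code lengths telescope to $O(\log n)$. A final integer gives the number of steps along the last chain. ∎

For $g\in\Gamma_\ell$, let $q(\ell,g)$ be a vertex within $\eta\ell$ of $g$, if one exists. The *$\ell$-record* of a vertex $u$ has one entry for each $g\in\Gamma_\ell$ within $3T\ell$ of $u$, in a canonical order. The entry is the route code from $u$ to $q(\ell,g)$, or a blank if that vertex is undefined. Pad all records to a common length of $B=O(\log n)$ bits, and put

$$L=\lceil\log_2n\rceil+2,\qquad M=LB=O(\log^2n).$$

At scale $\ell$, a *zone* is an $(\eta\ell/M)$-cluster. A zone is *rich* if its spanning tree has at least $M$ non-tiny edges, and *poor* otherwise. A vertex is rich or poor according to its zone.

**Tables in rich zones.** An *arc* is an edge with a direction. Cut the tour of every rich zone into consecutive *segments*, each containing between $M$ and $2M$ non-tiny arcs. A segment has length at most $2M\cdot\eta\ell/M+\eta\ell=3\eta\ell$.

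If an arc is a non-tiny arc of a segment at scale $\ell$, its length lies in $(\eta\ell/(2n),\eta\ell]$. This happens at no more than $L$ scales, and for only one segment at each scale. So any $j$ segments, from any scales, together contain at least $jM/L=jB$ distinct such arcs. By Hall's theorem, we can give every segment $B$ of its non-tiny arcs so that no arc is given to two segments.

For a segment at scale $\ell$, let $u$ be the vertex at which its last assigned arc ends. Write the $\ell$-record of $u$ on the assigned arcs in tour order, one bit per arc. The tail of each assigned arc stores:

- the bit;
- a flag saying whether it is the first bit of the record;
- the difference between $\log_2\ell$ and the rounded binary logarithm of the arc's length.

The last item identifies the scale and takes $O(\log\log n)$ bits.

A message at a rich vertex follows the tour of its zone until it meets a first-bit flag for scale $\ell$. It then collects $B$ bits for that scale. It traverses at most two segments. So after a walk of length at most $6\eta\ell$, it stands at a vertex $u$ and holds the $\ell$-record of $u$.

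**Tables in poor zones.** Fix $(\ell,g)$ for which $q=q(\ell,g)$ exists, and let $\Omega$ be the disc of radius $3T\ell$ around $g$.

Vertices in different zones are more than $\eta\ell/M$ apart in $H$, and hence more than $\eta\ell/(MT)$ apart in the plane. By packing, at most $Z=O(M^2)$ zones meet $\Omega$, where the integer $Z$ does not depend on $\ell$ or $g$. Put

$$\sigma=\frac{\eta\ell}{2ZM},$$

and call the $\sigma$-clusters contained in poor zones *cells*.

The poor zones meeting $\Omega$ have fewer than $ZM$ non-tiny tree edges altogether. Hence

$$\text{the tours of all cells meeting }\Omega\text{ have total length at most }2ZM\sigma+\eta\ell=2\eta\ell.\tag{3}$$

Take the subgraph of $H$ induced by the vertices in $\Omega$, and identify vertices that lie in the same cell. Rich vertices remain separate nodes. Compute a shortest-path tree towards the node of $q$, and let $\delta(x)$ be the distance from the node of $x$ to this root.

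For each non-root cell in the tree, mark its parent edge for $(\ell,g)$ at the endpoint in that cell. A marked edge has length in $(\sigma,6T\ell]$. Since $\ell/\sigma$ is polylogarithmic in $n$, a given edge satisfies this at only $O(\log\log n)$ scales. Storing the marks as in scheme (A) therefore takes $O(\log\log n)$ bits per vertex. The parameters $L$, $B$ and $Z$ also fit in this space, and $n$ itself is not needed for forwarding.

**Forwarding.** While the message is at poor vertices, it takes a marked edge if there is one, and otherwise follows the tour of its cell. At the first rich vertex, it collects a record and then follows that record's route code for $g$. The header has $O(\log n)$ bits.

**Proof of (2).** The vertex $q$ exists because $|zg|\le\eta\ell$. We have $|qz|\le2\eta\ell$ and

$$d(s,q)\le d(s,z)+2T\eta\ell\le T\ell+2T\eta\ell .$$

A shortest $s$–$q$ path lies in $\Omega$, so $\delta(s)\le d(s,q)$.

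Suppose first that the message meets no rich vertex. By (3), a cell meeting $\Omega$ has diameter at most $\eta\ell$. So the phase ends no later than on entering the node of $q$, and its length is at most $d(s,q)+2\eta\ell$.

Otherwise let $v$ be the first rich vertex. Expanding the cells along the tree path from $v$ and using (3) gives $d(v,q)\le\delta(v)+2\eta\ell$. The walk up to $v$ has length at most $\delta(s)-\delta(v)+2\eta\ell$. Reading a record costs at most $6\eta\ell$ and ends at a vertex $u$ with

$$d(u,q)\le\delta(v)+8\eta\ell\le2T\ell .$$

In particular $|ug|\le3T\ell$, so the record contains a route code to $q$. Following it costs at most $d(u,q)+2T\eta\ell$, and the phase ends at $q$ or earlier. The total length is at most

$$\delta(s)+16\eta\ell+2T\eta\ell\le d(s,z)+20T\eta\ell .\qquad∎$$

Together with Lemma 6, this completes the proof of Theorem 3.

## 4. The networks and their optimality

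To reduce the weight we use the pruning method of Levcopoulos and Lingas [13], in the form for arbitrary plane graphs given in [1, Section 4].

**Fact 8.** Given a connected plane graph $K$ and $r>0$, one can compute in $O(n\log n)$ time a spanning subgraph $K'$ with $d_{K'}\le(1+1/r)\,d_K$ and weight at most $(2r+1)\,\mathrm{mst}(K)$.

**Proof of Theorem 1.** Apply Theorem 2 with $k=\lceil220/\varepsilon\rceil$, and then Fact 8 with $r=5/\varepsilon$. The resulting plane graph $H$ has degree at most $4k+30$ and satisfies $d_H\le(1+\varepsilon/5)^2d_G$. In particular, it is a $2t$-spanner. By (1), its weight is at most $(1+10/\varepsilon)(1+\varepsilon/5)\,\mathrm{mst}(G)$.

Now apply Theorem 3 with accuracy $\varepsilon/5$. Routes have length at most $(1+\varepsilon/5)^3d_G(s,z)\le(1+\varepsilon)\,d_G(s,z)$.

For optimality, let $\varepsilon\le1/4$ and $m=\lfloor1/\varepsilon\rfloor$. The two examples below apply to every graph $H$ with $d_H\le(1+\varepsilon)\,d_G$, plane or not.

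*Degree.* Let $G$ be the wheel on $m$ equally spaced points of the unit circle and its centre. It is their Delaunay triangulation, so it is a 2-spanner. Any path from the centre to a rim point, other than the spoke itself, has length at least

$$1+2\sin(\pi/m)\ge1+4/m>1+\varepsilon .$$

So $H$ contains all $m$ spokes and has degree $\Omega(1/\varepsilon)$.

*Weight.* Let $G$ be the ladder on the points $(i\varepsilon,0)$ and $(i\varepsilon,1)$, for $0\le i\le m$. It is a plane $\sqrt2$-spanner with $\mathrm{mst}(G)\le3$. Any path between the ends of a rung through a third point has length at least $\varepsilon+\sqrt{1+\varepsilon^2}>1+\varepsilon$. So $H$ contains all $m+1$ rungs and has weight $\Omega(1/\varepsilon)\cdot\mathrm{mst}(G)$. ∎

**Proof of Corollary 4.** For (i), take the graph of [11] with $k=14$. It contains a Euclidean minimum spanning tree and has stretch at most $1.4604\,\rho<2.3293$. Apply Fact 8, and then Theorem 3 with accuracy $10^{-4}$.

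For (ii), take the graph $K$ of [12]. By (1), $\mathrm{mst}(K)\le20\,\mathrm{mst}(V)$. Apply Fact 8, and then Theorem 3 with accuracy $\varepsilon/20$.

For (iii), apply Theorem 1 with accuracy $\varepsilon/2$ to the Delaunay triangulation, which contains a Euclidean minimum spanning tree. ∎

Finally, let $\tau(V)$ be the smallest stretch of any plane graph on $V$.

**Corollary 9.** No plane network on $V$ has routing ratio below $\tau(V)$, whatever its degree, weight, tables and headers. For every $0<\varepsilon\le1$, some plane network on $V$ with degree $O(1/\varepsilon)$ and lightness $O(1/\varepsilon)$ has routing ratio at most $(1+\varepsilon)\,\tau(V)$ under both schemes.

*Proof.* A route is at least as long as a shortest path, which gives the lower bound. For the upper bound, apply Theorem 1 to a plane graph $G$ of stretch $\tau(V)\le2$. By (1), $\mathrm{mst}(G)\le2\,\mathrm{mst}(V)$. ∎

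Thus the infimum of the worst-case routing ratios achievable in the problem of [1] is exactly $\sup_V\tau(V)$. By [9] and [14], this constant lies between 1.44116 and 1.5949.

This paper does not determine that constant, nor whether every point set has a plane spanner of degree 3. Both questions concern plane spanners alone. By Theorems 1 and 3 and Fact 8, any progress on either carries over to light networks with local routing.
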